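\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bK}{\mathbf{K}}
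\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cm}{c_{\mathrm{m}}}
\newcommand{\cl}{c_{\mathrm{L}}}
\newcommand{\rmint}{\mathrm{int}}
\newcommand{\rmext}{\mathrm{ext}}
\newcommand{\diff}{\mathrm{Diff}^\omega(\S^1)}

\title[SLE welding from two generators]{The Cameron--Martin formula for SLE welding\\ from two generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baverez and Jego proved an integration by parts formula for the welding homeomorphism of the SLE$_\kappa$ loop ($\kappa\in(0,4]$), in which the central charge $\cm$ of SLE is replaced by $26-\cm$. We give a short proof that avoids the infinite trace expressing the Jacobian of the welding map. The formula is stable under commutators, so it is enough to deform the loop by the two maps $w/(1-tw)$ and $w/(1-tw^2)$. The number $26$ then comes from a computation with two Laurent coefficients of the exterior Riemann map.
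\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Jordan curve can be deformed by a conformal map defined near the curve, or by composing its welding homeomorphism with a diffeomorphism of the circle. For the SLE loop measure, conformal restriction describes the effect of the first operation. The main theorem of Baverez and Jego \cite[Theorem~1.2]{BJ25} describes the effect of the second. The difficulty is that a fixed diffeomorphism corresponds to a conformal map that depends on the curve. This dependence produces a Jacobian, which shifts the central charge by $26$.

In this note we show that the Jacobian is only needed in two directions, where it is a polynomial in two variables. All the other directions follow by taking commutators.

\subsection{Background}\label{SS:background}
We fix $\kappa\in(0,4]$ and set
\[
\cm=1-6\Big(\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2\Big)^2,\qquad \cl=26-\cm .
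\]

\textbf{Jordan curves and welding.}
Let $\cJ$ be the set of Jordan curves separating $0$ from $\infty$, and let $\D^*=\hat\C\setminus\overline\D$. A \emph{pair} for $\eta\in\cJ$ consists of conformal maps $f:\D\to\rmint(\eta)$ and $g:\D^*\to\rmext(\eta)$ with $f(0)=0$ and $g(\infty)=\infty$. Its \emph{welding} is $h=g^{-1}\circ f|_{\S^1}$, and the capacity of $\eta$ is $|g'(\infty)|$. We write $\cS g=(g''/g')'-\frac12(g''/g')^2$ for the Schwarzian derivative.

\textbf{The SLE loop measure.}
Let $\nu$ be the restriction to $\cJ$ of Zhan's SLE$_\kappa$ loop measure \cite{Zhan}. We use three known properties. All three concern deterministic deformations of the plane, and none involves welding.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} \emph{Symmetry} (\cite{Zhan}; see also \cite[Section~2]{GQW}). The measure $\nu$ is invariant under $w\mapsto aw$ for $a\in\C\setminus\{0\}$ and under $w\mapsto1/w$. Up to a constant, it is the product of Lebesgue measure for the logarithm of the conformal radius at $0$ and a probability measure $\nu^\#$ on curves of conformal radius $1$.

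\item\label{P2} \emph{Conformal restriction} (\cite{Zhan}, in the form of \cite[Lemma~2.2]{GQW}). Let $D\subsetneq\C$ be a simply connected domain containing $0$, and let $\phi:D\to\C$ be conformal with $\phi(0)=0$. If $H\geq0$ is supported on curves contained in $\phi(D)$, then
\[
\int H\,\d\nu=\int_{\eta\subset D}H(\phi(\eta))\,J(\phi,\eta)\,\d\nu(\eta),
\]
where
\[
\log J(\phi,\eta)=\frac{\cm}2\Big(\Lambda^*(\eta,\hat\C\setminus D)-\Lambda^*\big(\phi(\eta),\hat\C\setminus\phi(D)\big)\Big)
\]
and $\Lambda^*$ is the renormalised mass of Brownian loops meeting two sets.

\item\label{P3} \emph{Variation of the Brownian loop mass} \cite[Proposition~3.1]{GQW}. Let $\eta\subset D$ be any curve of $\cJ$, and let $\mu\in L^\infty$ be supported in $\hat\C\setminus D$. For small real $\eps$, let $\phi_\eps$ be a quasiconformal map with Beltrami coefficient $\eps\mu$ fixing $0$ and $\infty$, normalised smoothly in $\eps$ with $\phi_0=\mathrm{id}$. If $v$ is its velocity at $\eps=0$, then
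\[
\frac{\d}{\d\eps}\Big|_{\eps=0}\log J(\phi_\eps,\eta)=\frac{\cm}6\Re\Big(\frac1{2\pi i}\oint v(w)\,\cS(g^{-1})(w)\,\d w\Big).
\]
The contour lies in $D$ and surrounds $\eta$ counterclockwise.
\end{enumerate}

\subsection{Welding homeomorphism of SLE}

\begin{definition}[{\cite[Definition~1.1]{BJ25}}]\label{D:law}
Sample $\eta$ from $\nu^\#$, take its pair with $f'(0)>0$ and $g'(\infty)>0$, and let $\alpha$ be an independent uniform angle. We denote by $\tilde\nu$ the law of $e^{-i\alpha}g^{-1}\circ f|_{\S^1}$, and by $\E$ the corresponding expectation.
\end{definition}

Call a pair \emph{normalised} if $g'(\infty)=1$, and let $X$ be the set of normalised pairs. We write
\[
f(z)=\lambda z\Big(1+\sum_{m\geq1}a_mz^m\Big),\qquad g(z)=z+\sum_{m\geq0}b_mz^{-m}.
\]
Since SLE is conformally removable \cite{JS,RS,KMS}, almost every $h$ is the welding of exactly one $x\in X$. We use this only to regard $\tilde\nu$ as a measure on $X$.

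Our test functions form the algebra $\cC$ generated by $\lambda$, the $a_m$, the $b_m$, their conjugates, and the smooth functions of $\arg\lambda=-\alpha$. It contains the space $\cC^\infty(\S^1)\otimes\C[(a_m,\bar a_m)_{m\geq1}]$ used in \cite{BJ25}. Its elements are bounded and generate the $\sigma$-algebra of $X$, so it is dense in $L^2(\tilde\nu)$.

Let $\mu\in L^\infty$ be compactly supported in $\D^*$ (resp.\ $\D$), and put $\iota^*\mu(z)=(z/\bar z)^2\overline{\mu(1/\bar z)}$. For small $t\in\C$, let $\tilde\Phi_t$ be the quasiconformal map with coefficient $t\mu+\bar t\iota^*\mu$ fixing $0$, $1$ and $\infty$. It restricts to an analytic diffeomorphism of $\S^1$. Define operators with domain $\cC$ by
\begin{align*}
F(\tilde\Phi_t\circ h)&=F(h)+t\sL_\mu F(h)+\bar t\bar\sL_\mu F(h)+o(t),\\
\text{resp.}\qquad F(h\circ\tilde\Phi_t)&=F(h)+t\sR_\mu F(h)+\bar t\bar\sR_\mu F(h)+o(t).
\end{align*}
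The existence of these expansions is part of what we prove. Finally, for $u=f$ or $u=g$, set
\[
\cQ u=\frac{\cl}{12}\cS u+\Big(\frac{u'}u\Big)^2-\frac1{z^2},\qquad(\cQ u,\mu)=\frac1\pi\int\cQ u(z)\mu(z)|\d z|^2 .
\]

\begin{theorem}[Baverez--Jego]\label{T:main}
Let $\kappa\in(0,4]$ and let $\mu\in L^\infty$ be compactly supported in $\D^*$ (resp.\ $\D$). The domain of the $L^2(\tilde\nu)$-adjoint of $\sL_\mu$ (resp.\ $\sR_\mu$) contains the dense subspace $\cC$, on which
\[
\sL_\mu^*=-\bar\sL_\mu+\overline{(\cQ g,\mu)},\qquad\text{resp.}\qquad\sR_\mu^*=-\bar\sR_\mu-\overline{(\cQ f,\mu)}.
\]
\end{theorem}

To state the integrated form, define for analytic $h$
\[
\bK=-\log|\lambda|,\qquad\bS_1=\int_\D\Big|\frac{f''}{f'}\Big|^2|\d z|^2+\int_{\D^*}\Big|\frac{g''}{g'}\Big|^2|\d z|^2-4\pi\bK,\qquad\bS=\frac{\cl}{24\pi}\bS_1+2\bK,
\]
and let $\Omega(h_2,h_1)=\bS(h_2)-\bS(h_1)$.

\begin{corollary}[Baverez--Jego]\label{C:CM}
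Let $\chi$ be an orientation-preserving analytic diffeomorphism of $\S^1$. Then $\Omega(\chi\circ h,h)$ and $\Omega(h\circ\chi,h)$ extend uniquely to $X$ as continuous functions of $g$ and of $f/\lambda$ respectively, for local uniform convergence. If $h$ has law $\tilde\nu$, then $\chi^{-1}\circ h$ and $h\circ\chi^{-1}$ have laws
\[
e^{-\Omega(\chi\circ h,h)}\d\tilde\nu(h)\qquad\text{and}\qquad e^{-\Omega(h\circ\chi,h)}\d\tilde\nu(h).
\]
\end{corollary}

These are Theorem~1.2 and Corollary~1.3 of \cite{BJ25}, with one sign corrected. The one-forms $\vartheta,\varpi,\tilde\vartheta,\tilde\varpi$ are defined there with a leading minus sign, and the printed statements hold when the diffeomorphism acts through its inverse. Section~\ref{SS:sign} shows that the sign above is forced. We do not revisit the results of \cite{BJ25} on the Gaussian free field.

The idea of transferring conformal restriction to the welding is due to Baverez and Jego. They start from the integration by parts formula for $\nu$ along all the fields $w^{n+1}\del_w$ \cite{BJ24,GQW}, and expand $\sL_\mu$ in these fields with random coefficients. The derivatives of the coefficients form an infinite trace. They sum it in $L^1$ by means of a two-point kernel, evaluate it by expanding the kernel near the diagonal, and treat the M\"obius directions by a separate argument. Cho, Healey and Yum \cite{CHY} give another proof for trigonometric vector fields. It rests on the same inputs from \cite{Zhan,GQW} as ours, and obtains $26$ from the change of basis between a Ward identity for $\nu$ and welding coordinates. The finite-mode formula also appears in work of Cai \cite[Proposition~4.4]{Cai}. For Weil--Petersson homeomorphisms, Fan and Sung \cite{FS} prove quasi-invariance when $\kappa<4$, and Fan \cite{Fan} computes the density for $\kappa\leq4$.

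Our proof writes the theorem as $\E[\bL_nF]=0$ for $n\geq1$, where the $\bL_n$ are explicit first order operators on $\cC$. They satisfy $[\bL_1,\bL_n]=(n-1)\bL_{n+1}$, so only $n=1$ and $n=2$ need to be checked. The case $n=1$ is M\"obius invariance, and the case $n=2$ is conformal restriction for a single Schiffer variation. No trace, kernel or general change of basis has to be computed.

Reducing Virasoro constraints to the first two generators is a standard device, used for instance to detect the critical dimension of the bosonic string \cite[Chapter~2]{GSW}. The variational formulas of Section~\ref{S:setup} are also classical \cite{DS,Kirillov}, and we include their proofs to fix conventions. Chavez and Pickrell \cite{CP} applied such formulas to the coefficients of $f$ and $g$ when $\kappa=8/3$, and Kontsevich and Suhov \cite{KS} used Schiffer variations to study conformal restriction.

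\subsection{Notations}
\leavevmode

\noindent $\diff$: orientation-preserving analytic diffeomorphisms of $\S^1$.

\noindent $\Sigma$: univalent maps $g(z)=z+O(1)$ on $\D^*$ that omit $0$. This family is compact, and $|g(z)|\leq4|z|$ by Koebe's theorem.

\noindent \emph{Smooth family}: conformal maps on a fixed open set, jointly smooth in $z$ and in a small parameter $t$, and equal to the identity at $t=0$.

\noindent $\del_t,\del_{\bar t}$: Wirtinger derivatives, always taken at $t=0$.

\noindent $\xi^*(z)=-z^2\overline{\xi(1/\bar z)}$: the reflection of a vector field $\xi$ holomorphic near $\S^1$. We write $\xi=\sum_{n\in\Z}\xi_nz^{n+1}$, so that $(\xi^*)_n=-\overline{\xi_{-n}}$.

\section{Setup and preliminary results}\label{S:setup}

This section is deterministic.

\subsection{Vector fields on normalised pairs}
Fix $(f,g)\in X$ with curve $\eta$, and let $\xi$ be holomorphic near $\S^1$. There is a unique function $V_\xi$, holomorphic near $\overline{\rmint(\eta)}$ and vanishing at $0$, such that the Laurent series of $V_\xi\circ g-\xi g'$ just outside $\S^1$ has no positive powers of $z$. Indeed, the condition says that $V_\xi(w)/w$ is the inner part of the Cauchy decomposition of $(\xi g')(g^{-1}(w))/w$. Thus, for $r>1$ close to $1$ and $w$ inside $g(r\S^1)$,
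\begin{equation}\label{E:V}
V_\xi(w)=\frac w{2\pi i}\oint_{|z|=r}\frac{\xi(z)g'(z)^2}{g(z)(g(z)-w)}\,\d z .
\end{equation}
Define $\cD_\xi$ on the coefficients of $f$ and $g$, and on their conjugates, by
\begin{equation}\label{E:D}
\cD_\xi f=V_\xi\circ f,\qquad\cD_\xi g=V_\xi\circ g-\xi g',\qquad\cD_\xi\bar F=\overline{\cD_{\xi^*}F},
\end{equation}
and extend it to $\cC$ by the chain rule. It is complex linear in $\xi$.

Suppose that $\xi$ is holomorphic on $1/r\leq|z|\leq r$. By compactness of $\Sigma$, the factor multiplying $\xi$ in the integrand of \eqref{E:V} is bounded uniformly in $g$ when $w$ lies on or inside $g(\sqrt r\,\S^1)$. This bounds $\cD_\xi\log(f/z)$ on $\D$ and $\cD_\xi g$ on $\sqrt r\,\S^1$. Cauchy's estimates then give, for $F\in\cC$,
\begin{equation}\label{E:bound}
\sup_X|\cD_\xi F|\leq C_{F,r}\sup_{1/r\leq|z|\leq r}|\xi(z)|.
\end{equation}

When $\xi=z^{n+1}$ we write $L_n$ and $V_n$, so that $L_n\bar F=-\overline{L_{-n}F}$. For $n<0$ we have $V_n=0$. For $n\geq0$, cancelling the positive powers one at a time shows that $V_n$ is a polynomial whose coefficients are polynomials in the $b_m$. Hence every $L_n$ preserves $\cC$. The first cases are $V_0=w$ and $V_1=w^2-2b_0w$, which give
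\begin{equation}\label{E:low}
L_0b_m=(m+1)b_m,\qquad L_1b_0=3b_1-b_0^2 .
\end{equation}

\begin{lemma}\label{L:witt}
For all $m,n\in\Z$, we have $[L_m,L_n]=(n-m)L_{m+n}$ on $\cC$.
\end{lemma}

\begin{proof}
Applying \eqref{E:D} twice gives
\[
[L_m,L_n]f=W\circ f,\qquad[L_m,L_n]g=W\circ g-(n-m)z^{m+n+1}g',
\]
where $W=L_mV_n-L_nV_m+V_n'V_m-V_m'V_n$, and $L_m,L_n$ act on the coefficients of $V_n,V_m$. The polynomial $W$ vanishes at $0$, and $[L_m,L_n]g$ has no positive powers. By uniqueness, $W=(n-m)V_{m+n}$. The identity on the conjugate coefficients follows from the one for $(-m,-n)$, and the chain rule extends it to $\cC$.
\end{proof}

\subsection{Deformations of the welding and of the curve}\label{SS:deform}
By the Ahlfors--Bers theorem \cite{AB}, the solution of the Beltrami equation fixing $0,1,\infty$ depends holomorphically on its coefficient in the unit ball of $L^\infty$, locally uniformly in $z$. So if the coefficients depend smoothly on a parameter and vanish on a fixed open set, the solutions are conformal on that set and jointly smooth there.

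Extend $\chi\in\diff$ to a diffeomorphism of $\overline{\D^*}$ that is conformal near $\S^1$ and is the identity near $\infty$. For $x=(f,g)\in X$, let $\Phi$ be the quasiconformal map whose coefficient is that of $\chi\circ g^{-1}$ on $\rmext(\eta)$ and is zero elsewhere, with $\Phi(0)=0$ and $\Phi(w)\sim w$ at $\infty$. Then
\begin{equation}\label{E:action}
\chi\cdot x:=(\Phi\circ f,\ \Phi\circ g\circ\chi^{-1})
\end{equation}
is a normalised pair with welding $\chi\circ h$. It does not depend on the extension. Indeed, if two extensions produce $\Phi_1,g_1$ and $\Phi_2,g_2$, then $\Phi_2\circ\Phi_1^{-1}$ and $g_2\circ g_1^{-1}$ agree on a collar outside the curve, and glue to an automorphism of $\hat\C$, which is the identity by the normalisation. So \eqref{E:action} is a group action on $X$ lifting left composition. In particular, it preserves the set of pairs that are determined by their welding.

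\begin{lemma}\label{L:var}
Let $x=(f,g)\in X$ have curve $\eta$, and let $F\in\cC$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $\chi_t$ be a smooth family in $\diff$ and $\xi=\del_t\chi_t$. Then
\[
F(\chi_t\cdot x)=F(x)+t\,\cD_\xi F(x)+\bar t\,\cD_{\xi^*}F(x)+o(t).
\]
\item Let $\phi_t(w)=w+O(w^2)$ be a smooth family near $\overline{\rmint(\eta)}$, holomorphic in $t$. Put $v=\del_t\phi_t$ and expand $(v\circ g)/g'=\sum_{k\in\Z}\gamma_kz^{k+1}$ just outside $\S^1$. Let $\rho_t$ be the capacity of $\phi_t(\eta)$, and let $x_t\in X$ be the pair with interior map $\rho_t^{-1}\phi_t\circ f$. Then $\rho_t$ and $F(x_t)$ are smooth in $t$, and
\[
\del_t\rho_t=\frac{\gamma_0}2,\qquad\del_tF(x_t)=\frac{\gamma_0}2L_0F(x)+\sum_{k\geq1}\gamma_kL_kF(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $\chi_t$ by multiplying $\chi_t-\mathrm{id}$ by a cutoff. The maps $\Phi_t$ in \eqref{E:action} then form a smooth family near $\overline{\rmint(\eta)}$. Write $(f_t,g_t)=\chi_t\cdot x$ and $V=\del_t\Phi_t$. We get $\del_tf_t=V\circ f$, and $\del_tg_t=V\circ g-\xi g'$ just outside $\S^1$. Since $V(0)=0$ and $\del_tg_t$ has no positive powers, $V=V_\xi$. The same argument applies to $\del_{\bar t}$, and $\del_{\bar t}\chi_t=\xi^*$ because $\chi_t(z)\overline{\chi_t(1/\bar z)}=1$.

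(ii) Use a cutoff to extend $\phi_t$ to a diffeomorphism of $\hat\C$ equal to the identity near $\infty$. Let $\mu_t$ be the Beltrami coefficient of $\phi_t\circ g$ on $\D^*$, and let $\chi_t$ have coefficient $\mu_t+\iota^*\mu_t$ and fix $0,1,\infty$. This is a smooth family in $\diff$, and $\phi_t\circ g\circ\chi_t^{-1}$ is conformal on $\D^*$ and smooth in $t$. After composing $\chi_t$ with a smooth family of rotations, its derivative at $\infty$ is $\rho_t$. Then $x_t=\chi_t\cdot x$, with $\Phi_t=\phi_t/\rho_t$ near $\overline{\rmint(\eta)}$.

Put $\beta=\del_t\rho_t$ and $\xi=\del_t\chi_t$. The proof of (i) gives $V_\xi=v-\beta w$ and $V_{\xi^*}=-\bar\beta w$. Now $\xi$ and $(V_\xi\circ g)/g'$ have the same positive powers, and $g/g'=z+O(1)$. Hence $\xi_k=\gamma_k$ for $k\geq1$ and $\xi_0=\gamma_0-\beta$. Likewise, the formula for $V_{\xi^*}$ gives $\xi_k=0$ for $k<0$ and $\xi_0=\beta$. So $\beta=\gamma_0/2$, and we conclude by (i) and \eqref{E:bound}.
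\end{proof}

\section{Integration by parts: proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Reduction to two generators}
Expand at infinity
\[
\cS g=\sum_{n\geq1}s_nz^{-n-2},\qquad\Big(\frac{g'}g\Big)^2=\sum_{n\geq0}p_nz^{-n-2},\qquad\cQ g=\sum_{n\geq1}q_nz^{-n-2}.
\]
The coefficients are polynomials in the $b_m$, and $q_n=\frac{\cl}{12}s_n+p_n$. The first ones are
\begin{equation}\label{E:first}
s_1=0,\qquad s_2=-6b_1,\qquad p_0=1,\qquad p_1=-2b_0,\qquad p_2=3b_0^2-4b_1 .
\end{equation}
For $n\geq1$, the operator
\[
\bL_n:=L_n+q_n
\]
preserves $\cC$. The proof uses two facts, established just afterwards: $\E[\bL_1F]=\E[\bL_2F]=0$ for all $F\in\cC$ (Lemma~\ref{L:two}), and $[\bL_1,\bL_n]=(n-1)\bL_{n+1}$ (Lemma~\ref{L:bracket}).

\begin{proof}[Proof of Theorem \ref{T:main}, assuming Lemmas \ref{L:two} and \ref{L:bracket}]
If $\E$ vanishes on the ranges of $\bL_1$ and $\bL_n$, it vanishes on the range of their commutator. By induction,
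\begin{equation}\label{E:modes}
\E[L_nF]=-\E[q_nF],\qquad n\geq1,\quad F\in\cC .
\end{equation}
Also $\E[L_0F]=0$, since $iL_0$ generates the left rotations, which preserve $\tilde\nu$.

Let $\mu$ be compactly supported in $\D^*$. By \cite[Chapter~V, Theorem~5]{Ahlfors},
\[
\xi(z):=\del_t\tilde\Phi_t(z)=-\frac1\pi\int\frac{z(z-1)\,\mu(\zeta)}{\zeta(\zeta-1)(\zeta-z)}|\d\zeta|^2 .
\]
This function is holomorphic near $\overline\D$ and vanishes at $0$, and $\xi_n=-\frac1\pi\int\mu(\zeta)\zeta^{-n-2}|\d\zeta|^2$ for $n\geq1$. Lemma~\ref{L:var}(i) gives $\sL_\mu=\cD_\xi$ and $\bar\sL_\mu=\cD_{\xi^*}$. By \eqref{E:bound} we may sum over the modes:
\[
\E[\sL_\mu F]=-\sum_{n\geq1}\xi_n\E[q_nF]=\E[(\cQ g,\mu)F].
\]
The last step holds because the series of $z^3\cQ g(z)$ converges on the support of $\mu$, uniformly in $z$ and in $g\in\Sigma$. For the same reason $(\cQ g,\mu)$ is bounded. Replacing $F$ by $F\bar G$ with $G\in\cC$, and using $\sL_\mu\bar G=\overline{\bar\sL_\mu G}$, gives the formula for $\sL_\mu^*$.

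For right composition, let $j(z)=1/z$ and consider the involution of $X$ given by
\begin{equation}\label{E:inv}
\check f=\lambda\,j\circ g\circ j,\qquad\check g=\lambda\,j\circ f\circ j,\qquad\check h=j\circ h^{-1}\circ j .
\end{equation}
It fixes $\lambda$ and preserves $\cC$. It replaces the curve $\eta$ by $\lambda j(\eta)$, so it preserves $\tilde\nu$ by \ref{P1}. Let $\mu$ be compactly supported in $\D$. The involution sends $h\circ\tilde\Phi_t$ to $(j\circ\tilde\Phi_t\circ j)^{-1}\circ\check h$, and $j\circ\tilde\Phi_t\circ j$ is the family attached to the pullback $j^*\mu$. By Lemma~\ref{L:var}(i), the involution therefore conjugates $\sR_\mu$ and $\bar\sR_\mu$ to $-\sL_{j^*\mu}$ and $-\bar\sL_{j^*\mu}$. Finally $\cQ\check g=(\cQ f\circ j)(j')^2$, so $(\cQ\check g,j^*\mu)=(\cQ f,\mu)$. The formula for $\sR_\mu^*$ follows.
\end{proof}

\subsection{The first two generators}

\begin{lemma}\label{L:two}
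For all $F\in\cC$, we have $\E[\bL_1F]=\E[\bL_2F]=0$.
\end{lemma}

\begin{proof}
Consider the Riemann maps $u:\D\to\rmint(\eta)$ fixing $0$, under the measure $M$ for which $\eta$ is distributed according to $\nu$ and $\arg u'(0)$ is uniform. Write $u=\rho f$, where $\rho$ is the capacity of $\eta$ and $x=(f,g)\in X$. In Definition~\ref{D:law}, normalising the pair rescales the curve, rotates it by $e^{-i\alpha}$, and gives $\arg\lambda=-\alpha$. So by \ref{P1}, up to a constant,
\[
M=\frac{\d\rho}\rho\otimes\tilde\nu .
\]
Let $n\in\{1,2\}$, choose $\psi\in\cC_c^\infty((1,2))$ with $\int\psi\,\d\rho/\rho=1$, and set
\[
H(u)=\rho^{-n}\psi(\rho)F(x),\qquad\phi_t(w)=\frac w{1-tw^n},\qquad D=\{|w|<R\},\quad R=100 .
\]
Since $\phi_t'(0)=1$, property \ref{P2} gives, for small $t$,
\begin{equation}\label{E:restriction}
\int_{\eta\subset D}H(\phi_t\circ u)\,J(\phi_t,\eta)\,\d M=\int H\,\d M .
\end{equation}
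We apply $\del_t$, computed along the real and imaginary axes. Differentiation under the integral is justified at the end of the proof.

\smallskip
\emph{The density.} For $n=1$ the map $\phi_t$ is M\"obius, so $J=1$. For $n=2$, in the coordinate $\zeta=1/w$, it is the Schiffer variation $\zeta\mapsto\zeta-t/\zeta$. It extends to $|\zeta|\leq1/R$ by $\zeta\mapsto\zeta-tR^2\bar\zeta$, with a Beltrami coefficient that is linear in $t$, so \ref{P3} applies. The velocity is $\del_t\phi_t=w^3$, and $\cS((\rho g)^{-1})(w)=6\rho^2b_1w^{-4}+O(w^{-5})$. Therefore
\[
\del_tJ(\phi_t,\eta)=\rho^nm_n,\qquad\text{where}\quad m_1=0,\quad m_2=\frac{\cm}2b_1 .
\]

\emph{The test function.} The coefficients $\gamma_k$ of Lemma~\ref{L:var}(ii) for $v=w^{n+1}$ are read from
\begin{equation}\label{E:gamma}
\frac{g^2}{g'}=z^2+2b_0z+O(1),\qquad\frac{g^3}{g'}=z^3+3b_0z^2+(3b_0^2+4b_1)z+O(1).
\end{equation}
Since $\phi_t(\rho w)=\rho\,\phi_{t\rho^n}(w)$, that lemma gives
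\[
\del_tH(\phi_t\circ u)=\psi(\rho)\Big(\sum_{k=1}^n\gamma_kL_kF+\frac{\gamma_0}2(L_0F-nF)\Big)+\rho\psi'(\rho)\frac{\gamma_0}2F .
\]
The last term has integral zero against $\d\rho/\rho$. By \eqref{E:low} we have $L_0\gamma_0=n\gamma_0$, so rotation invariance gives $\E[\gamma_0L_0F]=-n\E[\gamma_0F]$. The derivative of \eqref{E:restriction} is thus
\[
\E\Big[\sum_{k=1}^n\gamma_kL_kF\Big]=\E[(n\gamma_0-m_n)F].
\]

\emph{The constant $26$.} By \eqref{E:gamma}, the two identities read
\begin{align}
\E[L_1F]&=\E[2b_0F],\label{E:one}\\
\E[L_2F+3b_0L_1F]&=\E\big[\big(6b_0^2+8b_1-\tfrac{\cm}2b_1\big)F\big].\label{E:two}
\end{align}
The first says that $\E[\bL_1F]=0$. Applying it to $b_0F$ and using \eqref{E:low}, we get $\E[b_0L_1F]=\E[(3b_0^2-3b_1)F]$. Substituting in \eqref{E:two},
\[
\E[L_2F]=\E\big[\big(17b_1-3b_0^2-\tfrac{\cm}2b_1\big)F\big]=\E\Big[\Big(\frac{26-\cm}2\,b_1-(3b_0^2-4b_1)\Big)F\Big].
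\]
By \eqref{E:first} the right-hand side is $-\E[q_2F]$, as required.

\smallskip
\emph{Domination.} For small $t$ the map $\phi_t$ is $2$-bi-Lipschitz on $D$, so it changes capacities by a factor of at most $2$. The integrands in \eqref{E:restriction} are therefore supported in $\{1/2\leq\rho\leq4\}$, a set of finite mass whose curves lie in $D$. It suffices to bound, uniformly on this set, the derivatives of $H(\phi_t\circ u)$ and $\log J(\phi_t,\eta)$ at each small $t_0$ on either axis.

The curve $\phi_{t_0}(\eta)$ has capacity in $[1/4,8]$, so its exterior map sends $\{1<|z|\leq2\}$ into $\{|w|\leq64\}$. The velocity of $\phi_t\circ\phi_{t_0}^{-1}$ at $t=t_0$ is uniformly bounded on $\{|w|\leq80\}$. Hence Lemma~\ref{L:var}(ii) applies after rescaling, with $|\gamma_k|\leq C2^{-k}$ for $k\geq0$, and \eqref{E:bound} bounds the first derivative.

For the second, only $n=2$ matters. In the coordinate $\zeta$, the coefficient of $\phi_t\circ\phi_{t_0}^{-1}$ is $R^2(t_0-t)/(1-R^4t\bar t_0)$ times the indicator of a fixed ellipse. Along the axis containing $t_0$, this is a smooth real multiple of a fixed coefficient. So \ref{P3} applies to $\phi_{t_0}(\eta)\subset\phi_{t_0}(D)$, and its integrand is uniformly bounded on the contour $|w|=80$.
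\end{proof}

\subsection{The commutator}

\begin{lemma}\label{L:bracket}
For all $n\geq2$, we have $[\bL_1,\bL_n]=(n-1)\bL_{n+1}$ on $\cC$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:witt}, it suffices to show that $L_1q_n-L_nq_1=(n-1)q_{n+1}$. We check this identity separately for $(p_n)$ and $(s_n)$.

Formula \eqref{E:V} gives $V_n'(0)=p_n$, that is, $L_n\lambda=p_n\lambda$. The identity for $(p_n)$ is then Lemma~\ref{L:witt} applied to the function $\lambda$.

Both $z^2$ and $V_1$ are quadratic polynomials, so they generate M\"obius maps. The chain rule for the Schwarzian derivative therefore gives $L_1\cS g=-z^2(\cS g)'-4z\cS g$. Comparing coefficients, $L_1s_n=(n-1)s_{n+1}$. Since $s_1=0$, this is the identity for $(s_n)$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\subsection{A check on the sign}\label{SS:sign}
We have $L_{-1}g=-g'$, so $L_1\bar b_0=1$. Taking $F=\bar b_0$ in \eqref{E:one} gives $\E|b_0|^2=1/2$. With the opposite sign in front of $(\cQ g,\mu)$, the same test function and a coefficient $\mu$ with $\del_t\tilde\Phi_t=z^2-z$ near $\overline\D$ would give $\E|b_0|^2=-1/2$.

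\section{Finite deformations: proof of Corollary \ref{C:CM}}\label{S:CM}

We integrate \eqref{E:modes} along a path from the identity to $\chi$. For $r>1$, let $B_r$ be the affine Banach space of maps $g$ such that $g-z$ is bounded and holomorphic on $\{|z|>r\}$. It contains $\Sigma$ as a compact subset.

\smallskip
\emph{Real vector fields.} Let $\xi=\xi^*$. Then \eqref{E:modes} and its complex conjugate give
\begin{equation}\label{E:real}
\E[\cD_\xi G]=\E[\sigma_\xi G],\qquad\sigma_\xi(g):=-2\Re\Big(\frac1{2\pi i}\oint\xi\,\cQ g\,\d z\Big),
\end{equation}
for $G\in\cC$, with the contour just outside $\S^1$. This extends to every function $G(g)$ of class $\cC^1$ near $\Sigma$ in some $B_r$, with $\cD_\xi G=\d G(\cD_\xi g)$. Indeed, the truncated Laurent series of $g$ and of $\cD_\xi g$ converge on $\{|z|>r\}$, uniformly in $z$ and in $g$. This reduces the claim to $\cC^1$ functions of finitely many $b_m$, which are $\cC^1$ limits of polynomials on compact sets.

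By \cite[Chapter~2, Theorem~3.8]{TT}, $\bS_1$ is differentiable on the Weil--Petersson Teichm\"uller space, with $\sL_\mu\bS_1=2\int_{\D^*}\cS g\,\mu\,|\d z|^2$. By Stokes' formula, its derivative along $\xi$ at an analytic $h$ is $-4\pi\Re\sum_{n\geq1}\xi_ns_n$. From $L_n\lambda=p_n\lambda$ for $n\geq0$, the derivative of $\bK$ is $-\Re\sum_{n\geq1}\xi_np_n$. Thus $\sigma_\xi$ is the derivative of $\bS$ along $\xi$ at every analytic $h$.

\smallskip
\emph{The flow.} Interpolate linearly between the lifts of $\mathrm{id}$ and $\chi$ to get a path $(\chi_t)_{t\in[0,1]}$ in $\diff$. Let $\xi^t=\dot\chi_t\circ\chi_t^{-1}$ and $\chi_{s,t}=\chi_t\circ\chi_s^{-1}$. Extend the $\chi_{s,t}$ to $\overline{\D^*}$ by cutting off the vector fields $\xi^t$, so that they are all conformal on one collar $\{1<|z|<r\}$. Let $T_{s,t}g=\Phi\circ g\circ\chi_{s,t}^{-1}$ be the exterior map in \eqref{E:action}. This formula defines a map from $\Sigma$ to itself.

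Choose $r_1>1$ so close to $1$ that the $\xi^t$ are holomorphic on $\{1\leq|z|\leq r_1\}$ and the curves $\chi_{s,t}^{-1}(r_1\S^1)$ lie in the collar. Then choose $r_0>1$ so that these curves lie in $\{|z|>r_0\}$. Every $g\in B_{r_0}$ close enough to $\Sigma$ is univalent near and outside these curves, so $T_{s,t}g\in B_{r_1}$ is still defined. The coefficient of $\Phi$ is the pushforward by $g$ of a smooth compactly supported coefficient, so it is a $\cC^1$ function of $(s,t,g)$ with values in $L^\infty$. It vanishes near the points where $\Phi$ is evaluated to compute $T_{s,t}g$ on $r_1\S^1$. By the Ahlfors--Bers theorem and the maximum principle, $(s,t,g)\mapsto T_{s,t}g\in B_{r_1}$ is of class $\cC^1$.

In particular, $\int_0^1\sigma_{\xi^t}(T_{0,t}g)\,\d t$ is continuous in $g\in\Sigma$. It equals $\Omega(\chi\circ h,h)$ for analytic $h$, and analytic curves are dense because $g(az)/a\to g(z)$ as $a\downarrow1$. This is the required extension of $\Omega$.

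\smallskip
\emph{The density.} Let $F$ be a polynomial in the $b_m$ and $\bar b_m$, and put
\[
G_s(g)=F(T_{s,1}g)\exp\Big(-\int_s^1\sigma_{\xi^t}(T_{s,t}g)\,\d t\Big).
\]
This function is $\cC^1$ in $(s,g)$ for $g$ near $\Sigma$ in $B_{r_0}$. The flow property gives
\[
G_s(g)=G_{s+\eps}(T_{s,s+\eps}g)\exp\Big(-\int_s^{s+\eps}\sigma_{\xi^t}(T_{s,t}g)\,\d t\Big).
\]
Differentiating at $\eps=0$, we find $\frac{\d}{\d s}G_s+\cD_{\xi^s}G_s-\sigma_{\xi^s}G_s=0$. By \eqref{E:real}, $\E[G_s]$ does not depend on $s$. Comparing $s=0$ and $s=1$,
\[
\E\big[F(\chi\circ h)e^{-\Omega(\chi\circ h,h)}\big]=\E[F(h)].
\]
The two sides define measures on $X$ with the same marginal for $g$. Both are invariant under right rotations, and $g$ determines the pair up to a right rotation, so the measures are equal. The identity thus holds for all bounded measurable $F$. Applying it to $h\mapsto F(\chi^{-1}\circ h)$ gives the law of $\chi^{-1}\circ h$.

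The statements for right composition follow from the involution \eqref{E:inv}. It preserves $\tilde\nu$ and $\bK$. It also preserves $\bS_1$, since $\bS_1/\pi$ is the Loewner energy of the curve, which is M\"obius invariant \cite{Wang}. \qed

\begin{thebibliography}{GQW25}

\bibitem[Ahl66]{Ahlfors} L.~V. Ahlfors. \emph{Lectures on quasiconformal mappings}. Van Nostrand, 1966.

\bibitem[AB60]{AB} L.~V. Ahlfors and L.~Bers. Riemann's mapping theorem for variable metrics. \emph{Ann. of Math. (2)} 72 (1960), 385--404.

\bibitem[BJ24]{BJ24} G.~Baverez and A.~Jego. The CFT of SLE loop measures and the Kontsevich--Suhov conjecture. arXiv:2407.09080.

\bibitem[BJ25]{BJ25} G.~Baverez and A.~Jego. Conformal welding and the matter--Liouville--ghost factorisation. arXiv:2502.17076.

\bibitem[Cai26]{Cai} C.~Cai. Closed response calculus for SLE weldings and Weil--Petersson K\"ahler geometry. arXiv:2609.29195.

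\bibitem[CP14]{CP} A.~Chavez and D.~Pickrell. Werner's measure on self-avoiding loops and welding. \emph{SIGMA} 10 (2014), 081.

\bibitem[CHY26]{CHY} G.~Cho, V.~O. Healey and J.~Yum. Relative entropy and K\"ahler geometry of SLE weldings. arXiv:2611.35216.

\bibitem[DS62]{DS} P.~L. Duren and M.~Schiffer. The theory of the second variation in extremum problems for univalent functions. \emph{J. Analyse Math.} 10 (1962/63), 193--252.

\bibitem[Fan26]{Fan} S.~Fan. Cameron--Martin theorem for SLE welding measures. arXiv:2611.24875.

\bibitem[FS25]{FS} S.~Fan and J.~Sung. Quasi-invariance for SLE welding measures. arXiv:2502.15669.

\bibitem[GQW25]{GQW} M.~Gordina, W.~Qian and Y.~Wang. Infinitesimal conformal restriction and unitarizing measures for Virasoro algebra. \emph{J. Math. Pures Appl.} (2025). arXiv:2407.09426.

\bibitem[GSW87]{GSW} M.~B. Green, J.~H. Schwarz and E.~Witten. \emph{Superstring theory}, Vol.~1. Cambridge University Press, 1987.

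\bibitem[JS00]{JS} P.~W. Jones and S.~K. Smirnov. Removability theorems for Sobolev functions and quasiconformal maps. \emph{Ark. Mat.} 38 (2000), 263--279.

\bibitem[KMS22]{KMS} K.~Kavvadias, J.~Miller and L.~Schoug. Conformal removability of SLE$_4$. arXiv:2209.10532.

\bibitem[Kir98]{Kirillov} A.~A. Kirillov. Geometric approach to discrete series of unirreps for Vir. \emph{J. Math. Pures Appl.} 77 (1998), 735--746.

\bibitem[KS07]{KS} M.~Kontsevich and Y.~Suhov. On Malliavin measures, SLE, and CFT. \emph{Proc. Steklov Inst. Math.} 258 (2007), 100--146.

\bibitem[RS05]{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math. (2)} 161 (2005), 883--924.

\bibitem[TT06]{TT} L.~A. Takhtajan and L.-P. Teo. Weil--Petersson metric on the universal Teichm\"uller space. \emph{Mem. Amer. Math. Soc.} 183 (2006), no.~861.

\bibitem[Wan19]{Wang} Y.~Wang. Equivalent descriptions of the Loewner energy. \emph{Invent. Math.} 218 (2019), 573--621.

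\bibitem[Zha21]{Zhan} D.~Zhan. SLE loop measures. \emph{Probab. Theory Related Fields} 179 (2021), 345--406.

\end{thebibliography}
\end{document}
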